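# A counting proof of the Frenkel–Kirillov–Varchenko theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel, Kirillov and Varchenko realized the dual canonical basis of a tensor product of irreducible $U_q\mathfrak{sl}_2$-modules by twisted cycles built from non-crossing arcs. We give a short, self-contained proof that treats all highest weights at once. The coordinates of an arc cycle in the basis of real chambers count placements of points under the arcs. This count factors into quantum integers, which gives bar-invariance. Splitting it into two cases gives triangularity.

## 1. Previous work and what is new

Lusztig defined the canonical basis of a tensor product [Lu, Ch. 27]. For $\mathfrak{sl}_2$, Frenkel and Khovanov [FK] computed its dual algebraically. Later algebraic treatments include Brundan's [B] and, for two-dimensional factors, Chen's [C].

The main theorem of [FKV], Theorem 4.3, identifies this dual basis with explicit cycles in the homology of a local system. Martel [M] later gave a direct homological model for tensor products of Verma modules and their braiding. I know of no proof of the theorem on the cycles other than the original one, which uses:

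1. Varchenko's theorem identifying monodromy with the $R$-matrix [V], together with a half-twist formula, to identify complex conjugation with the bar involution;
2. an intersection pairing with unbounded chains, to show that the cycles lie in the finite-dimensional submodule;
3. contour deformations, to prove reality and triangularity when all weights are $1$;
4. a map that collapses groups of punctures, to pass to arbitrary weights.

The proof below replaces all four by computations with one finite sum, formula (4). It needs no braid group action, no intersection pairing, no reduction to weight $1$, and no prior description of the dual canonical basis. Its only inputs are the basic properties of Borel–Moore homology and the $q$-binomial theorem. No result of [FKV], [FK] or [V] is used.

The proof also gives a closed formula, (3), for every dual canonical basis vector in terms of chambers. In [FKV, Cor. 4.7] such a formula is given only for large weights. For perfect matchings of points of weight $1$, the same product occurs in a different setting, as a change of basis for solutions of the $q$KZ equation [DZ, §4.1].

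Several ingredients are familiar:

- The chamber basis is classical [A, S]. We reprove it with cells of Fox–Neuwirth type [FN].
- The count in §4 is the usual argument of $q$-rook theory [GR].
- Testing bar-invariance against monomials is standard; see [Le], and [W] for tensor products.
- The relation in §6 extends [FKV, Lemma 5.4] to arbitrary weights.

## 2. Definitions and statement

We use the conventions of [FKV], with the pictures put into words.

Fix real numbers $0=z_0<z_1<\dots<z_n$, real weights $\lambda_1,\dots,\lambda_n$, an integer $l\ge0$, and $\kappa\in\mathbb R\setminus\mathbb Q$. Put
$$q^a=e^{\pi \mathrm i a/\kappa},\qquad [a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad \mu=\sum_p\lambda_p-2l .$$
The symbols $\mathbf m,\mathbf k$ denote elements of $\mathbb Z_{\ge0}^n$ with sum $l$. Throughout,
$$M_p=m_1+\dots+m_p,\qquad K_p=k_1+\dots+k_p,\qquad \delta_p=K_p-M_p .$$
In particular $\delta_0=\delta_n=0$.

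### The algebraic side

The algebra $U_q\mathfrak{sl}_2$ has relations $q^hE=q^2Eq^h$, $q^hF=q^{-2}Fq^h$ and $EF-FE=[h]$. Its coproduct is given by
$$\Delta q^h=q^h\otimes q^h,\qquad \Delta E=E\otimes q^h+1\otimes E,\qquad \Delta F=F\otimes1+q^{-h}\otimes F .$$
Let $W_p$ be the Verma module with highest vector $v_p$ of weight $\lambda_p$, and let $W=W_1\otimes\dots\otimes W_n$. Put $F^{(m)}=F^m/[m]!$. The monomials $F^{(m_1)}v_1\otimes\dots\otimes F^{(m_n)}v_n$ form a basis of the weight space $W[\mu]$. Let $\xi_{\mathbf m}$ be the dual basis of the contragredient weight space $W^c[\mu]=W[\mu]^*$.

Define an antilinear map $\Psi$ on $W$ recursively. On a single Verma module, $\Psi$ fixes every $F^{(m)}v_p$. On $W_1\otimes(W_2\otimes\dots\otimes W_n)$, put
$$\Psi=(\Psi\otimes\Psi)\circ\Theta,\qquad \Theta=\sum_{j\ge0}q^{j(j-1)/2}\frac{(q-q^{-1})^j}{[j]!}\,E^j\otimes F^j .$$
The bar involution $\psi^c$ is its adjoint:
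$$\langle\psi^c\xi,u\rangle=\overline{\langle\xi,\Psi u\rangle}.\tag{1}$$
In the notation of [FKV], $\Psi u=\overline{\Theta^{(n)}u}$, so (1) is their definition (3.6).

Suppose all $\lambda_p\in\mathbb Z_{\ge0}$. Then $W^c$ contains the tensor product $V=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$ of irreducible modules. The space $V[\mu]$ is spanned by the $\xi_{\mathbf m}$ with $\mathbf m$ in
$$P=\{\mathbf m: m_p\le\lambda_p\text{ for all }p\}.$$
The **dual canonical basis** is the unique family $(b_{\mathbf m})_{\mathbf m\in P}$ satisfying
$$\psi^cb_{\mathbf m}=b_{\mathbf m},\qquad b_{\mathbf m}\in\xi_{\mathbf m}+\sum_{\mathbf k\in P,\ \mathbf k\ne\mathbf m}q^{-1}\mathbb Z[q^{-1}]\,\xi_{\mathbf k}.\tag{2}$$
As usual, this characterization is meant for generic (transcendental) $q$. For other $q$ one specializes the coefficient polynomials.

### The homology

Let $\mathcal C\subset\mathbb C^l$ be the union of the hyperplanes $x_i=x_j$ and $x_i=z_p$, $0\le p\le n$. Let $\mathcal S$ be the local system on $Y=\mathbb C^l\setminus\mathcal C$ spanned by the branches of
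$$\Phi=\prod_{i<j}(x_j-x_i)^{2/\kappa}\prod_{i}\prod_{p\ge1}(x_i-z_p)^{-\lambda_p/\kappa}.$$
We omit a positive factor independent of $x$.

A *chamber* is a component $\sigma$ of $\mathbb R^l\setminus\mathcal C$. On $\sigma+\mathrm i\mathbb R^l$, let $\operatorname{Br}\Phi$ be the section of $\mathcal S$ equal to $|\Phi|$ on $\sigma$. The symmetric group acts on $\mathcal S$, preserving $\operatorname{Br}\Phi$.

The relative homology $H_l(\mathbb C^l,\mathcal C;\mathcal S)$ is formed from bounded chains modulo $\mathcal C$, with coefficients in $\mathcal S$ off $\mathcal C$. That is, it is the direct limit, as $R\to\infty$, of the Borel–Moore groups $H_l^{BM}(Y_R;\mathcal S)$, where
$$Y_R=\{x\in Y:\ |\operatorname{Re}x_i|\le R,\ |\operatorname{Im}x_i|\le R\text{ for all }i\}.$$
Let $H$ be its antisymmetric part. *Complex conjugation* acts antilinearly on $H$: it conjugates a chain and replaces its section $s(x)$ by $\overline{s(\bar x)}$.

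All our cycles are oriented by $(\operatorname{Re}x_1,\dots,\operatorname{Re}x_l)$. With this convention, the sum of the $l!$ relabellings of a cycle lies in $H$.

### Arc cycles

A **diagram** $D$ is a sequence of open intervals $I_i=(z_{a_i},z_{r_i})$, where $1\le i\le l$ and $0\le a_i<r_i\le n$, such that
$$i<j\quad\Longrightarrow\quad I_i\subseteq I_j\ \text{ or }\ r_i\le a_j .$$
Draw disjoint arcs in the upper half-plane, the $i$-th being a graph over $I_i$ that joins its endpoints. If $i<j$ and $I_i\subseteq I_j$, draw arc $i$ *under* arc $j$. Diagrams are thus exactly the non-crossing arc systems, numbered by right endpoint, with lower arcs first in case of a tie.

The *type* of $D$ is $\mathbf m$, where $m_p=\#\{i:r_i=p\}$. For $p\ge1$, the *valence* $\nu_p$ is the number of arcs with an end at $z_p$.

Let $x_i$ run along arc $i$. Call $x$ a *base position* if $\operatorname{Re}x_1<\dots<\operatorname{Re}x_l$ and each $x_i$ is near the right end of its arc. On the product of the arcs, take the section that equals
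$$q^{-\sum_p\binom{m_p}2}\operatorname{Br}\Phi$$
at base positions. Summing over relabellings gives a class $b(D)\in H$. This is the cycle of [FKV, Def. 2.1].

To define the class $\Gamma_{\mathbf m}$, take instead a single arc in the upper half-plane from $z_0$ to each $z_p$, with these arcs disjoint. Let $x_{M_{p-1}+1},\dots,x_{M_p}$ run along the $p$-th arc in left-to-right order. Take the section equal to $\operatorname{Br}\Phi$ at base positions, and sum over relabellings. The comparison map [FKV, (2.6)] is
$$\varphi:W^c[\mu]\to H,\qquad \varphi(\xi_{\mathbf m})=[m_1]!\cdots[m_n]!\;\Gamma_{\mathbf m}.$$

Let $C_{\mathbf k}\in H$ be the sum of the $l!$ chambers having $k_p$ coordinates in $(z_{p-1},z_p)$ for each $p$, each taken with the section $\operatorname{Br}\Phi$. Complex conjugation fixes $C_{\mathbf k}$. Given $D$ and $\mathbf k$, put
$$d_i=\#\{\text{arcs under arc }i\},\qquad c_i=K_{r_i}-K_{a_i}-d_i .$$
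So $c_i$ is the number of coordinates under arc $i$ minus the number of arcs under it.

Finally, for weights in $\mathbb Z_{\ge0}$, call $D$ **admissible** if $\nu_p\le\lambda_p$ for all $p\ge 1$, with equality whenever an arc passes over $z_p$. These are the conditions [FKV, (4.3)].

**Theorem.**

**(a)** *For all real weights, $\varphi$ is an isomorphism, and it carries $\psi^c$ to complex conjugation.*

**(b)** *Let all $\lambda_p\in\mathbb Z_{\ge0}$. Taking the type is a bijection from admissible diagrams to $P$. If $D$ is admissible of type $\mathbf m$, then $b(D)=\varphi(b_{\mathbf m})$.*

**(c)** *For admissible $D$,*
$$b(D)=\sum_{\mathbf k}\,[c_1][c_2]\cdots[c_l]\;C_{\mathbf k}.\tag{3}$$

Part (b) is the main theorem of [FKV], including the indexing of their Proposition 4.2. Part (a) consists of their Theorems 2.3(1) and 3.6.

## 3. Chamber coordinates

**Lemma 1.** *Let $R>z_n$, and let $U\subset Y_R$ be the open set where $\operatorname{Re}x$ lies in a bounded chamber. Then restriction $H^{BM}_*(Y_R;\mathcal S)\to H^{BM}_*(U;\mathcal S)$ is an isomorphism. Consequently the $C_{\mathbf k}$ form a basis of $H$.*

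*Proof.* For each function $f=x_i-x_j$ or $f=x_i-z_p$, record the sign of $\operatorname{Re}f$ and, if $\operatorname{Re}f=0$, the sign of $\operatorname{Im}f$. This cuts $Y_R$ into convex pieces, on each of which $\mathcal S$ is trivial.

In terms of real and imaginary parts, each piece is a product of sets
$$\{\alpha\prec s_1<\dots<s_j\prec\beta\},$$
where $\prec$ means $\le$ at a bound $\pm R$ and $<$ at any other bound. Such a factor is a closed simplex with a set of facets removed. If some but not all facets are removed, their union is contractible, so the factor has zero Borel–Moore homology.

A factor of this kind occurs whenever some $\operatorname{Re}f$ vanishes or some $\operatorname{Re}x_i$ lies outside $[z_0,z_n]$. Hence every piece outside $U$ has zero Borel–Moore homology.

Filter the closed set $Y_R\setminus U$ by the dimension of the face of the real arrangement containing $\operatorname{Re}x$. The successive differences are topological disjoint unions of pieces. The long exact sequences show that $Y_R\setminus U$ has zero Borel–Moore homology, so restriction is an isomorphism.

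Each component $\sigma+\mathrm i[-R,R]^l$ of $U$ contributes one basis vector, the class of $\sigma$, independently of $R$. The symmetric group permutes the bounded chambers freely, which gives the last assertion. ∎

Write $y_{\mathbf k}$ for the coefficient of $C_{\mathbf k}$ in $y\in H$. Complex conjugation simply conjugates these coordinates.

Given $\mathbf k$, fix a set $T$ of $l$ real numbers with $k_p$ elements in $(z_{p-1},z_p)$. A **placement** for $D$ is an ordering $t=(t_1,\dots,t_l)$ of $T$ with $t_i\in I_i$ for all $i$. Put $\operatorname{inv}t=\#\{i<j:t_i>t_j\}$.

The **fan** $A_{\mathbf m}$ is the diagram of type $\mathbf m$ whose arcs all start at $z_0$.

**Lemma 2.** *For any diagram $D$ of type $\mathbf m$,*
$$b(D)_{\mathbf k}=q^{-\sum_p\left(\lambda_p\delta_p+\binom{m_p}2\right)}\sum_{\text{placements }t}q^{2\operatorname{inv}t}.\tag{4}$$
*Moreover, $\varphi(\xi_{\mathbf m})=b(A_{\mathbf m})$.*

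*Proof.* Over a chamber $\sigma$ of $C_{\mathbf k}$, the cycle $b(D)$ has one sheet for each placement. Each sheet is a graph over $\sigma$, and is properly homotopic to $\sigma$ in $U$ by scaling imaginary parts. By Lemma 1, $b(D)_{\mathbf k}$ is the sum over the sheets of the ratio of the section to $\operatorname{Br}\Phi$.

On the product of the arcs, $x_j-x_i$ never points straight down when $i<j$. We may therefore choose arguments continuously with
$$\arg(x_j-x_i)\in(-\pi/2,\,3\pi/2),\qquad \arg(x_i-z_p)\in(0,\pi).$$
Compare this branch of $\Phi$ with $\operatorname{Br}\Phi$ at $\operatorname{Re}x=t$. Each inversion contributes $q^2$, and each inequality $t_i<z_p$ contributes $q^{-\lambda_p}$. The ratio is therefore $q^{2\operatorname{inv}t-\sum\lambda_pK_p}$. At a base position it is $q^{-\sum\lambda_pM_p}$. The normalization of the section now gives (4).

The same computation applies to $\Gamma_{\mathbf m}$. The factors $q^{-\binom{m_p}2}$ are absent, and the sum runs over those placements for $A_{\mathbf m}$ that increase on each block $M_{p-1}<i\le M_p$. Reordering a block does not change the number of inversions between blocks, and
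$$q^{-\binom m2}\sum_{w\in S_m}q^{2\operatorname{inv}w}=[m]!.$$
Hence $b(A_{\mathbf m})=[m_1]!\cdots[m_n]!\,\Gamma_{\mathbf m}$. ∎

No further topology is needed.

## 4. The count factors

**Lemma 3.** *For any diagram $D$,*
$$b(D)_{\mathbf k}=q^{\sum_p(\nu_p-\lambda_p)\delta_p}\,[c_1]\cdots[c_l].\tag{5}$$

*Proof.* Choose $t_1,t_2,\dots$ in turn. Of the arcs before arc $i$, exactly $M_{a_i}$ lie to its left, and the other $d_i=i-1-M_{a_i}$ lie under it. So, whatever the earlier choices were, $T$ has $\delta_{a_i}$ unused points to the left of $I_i$, and
$$c_i=\delta_{r_i}-\delta_{a_i}+M_{r_i}-i+1$$
unused points in $I_i$.

If the process stops because some $c_i=0$, both sides of (5) vanish. Otherwise, note that the inversions $(i,j)$ with $j>i$ correspond to the unused points to the left of $t_i$. Step $i$ therefore contributes to $\sum_t q^{2\operatorname{inv}t}$ the factor
$$q^{2\delta_{a_i}}\bigl(1+q^2+\dots+q^{2(c_i-1)}\bigr)=q^{\delta_{a_i}+\delta_{r_i}+M_{r_i}-i}\,[c_i].$$
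We have
$$\sum_i(\delta_{a_i}+\delta_{r_i})=\sum_p\nu_p\delta_p,\qquad \sum_i(M_{r_i}-i)=\sum_p\binom{m_p}2 .$$
Substituting into (4) gives (5). ∎

**Proof of (c).** We may assume that a placement exists, since otherwise $b(D)_{\mathbf k}$ and the product both vanish. If an arc passes over $z_p$, then $\nu_p=\lambda_p$. If none does, then $t_i<z_p$ exactly when $r_i\le p$, so $\delta_p=0$. Thus the exponent in (5) is zero. ∎

In particular, **$b(D)$ is fixed by complex conjugation when $D$ is admissible**, because quantum integers are real.

## 5. Conjugation is the bar involution

**Proof of (a).** A fan has no placements unless all $\delta_p\ge0$. In that case (5), with $\nu_p=m_p$ and $a_i=0$, reads
$$\varphi(\xi_{\mathbf m})_{\mathbf k}=\prod_{p=1}^n q^{(m_p-\lambda_p)\delta_p}\,[\delta_p+1][\delta_p+2]\cdots[\delta_p+m_p].\tag{6}$$
This matrix is triangular in the lexicographic order, with nonzero diagonal entries $\prod_p[m_p]!$. So $\varphi$ is an isomorphism.

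The same matrix arises in $W$. Put
$$u_{\mathbf k}=F^{k_1}\Bigl(v_1\otimes F^{k_2}\bigl(v_2\otimes\cdots\otimes F^{k_n}v_n\bigr)\Bigr)\in W[\mu].$$
The $q$-binomial theorem, applied to $\Delta F$, gives
$$F^N(v_p\otimes u)=\sum_{m+\delta=N}q^{(m-\lambda_p)\delta}\,[\delta+1]\cdots[\delta+m]\;F^{(m)}v_p\otimes F^\delta u ,$$
where $m,\delta\ge0$. Apply this for $p=1,\dots,n-1$ with $N=\delta_{p-1}+k_p$, and finish with $F^Nv_n=[N]!\,F^{(N)}v_n$. We find that $\langle\xi_{\mathbf m},u_{\mathbf k}\rangle$ equals (6) if all $\delta_p\ge0$, and is zero otherwise. Hence
$$\varphi(\xi)=\sum_{\mathbf k}\langle\xi,u_{\mathbf k}\rangle\,C_{\mathbf k}\qquad\text{for all }\xi\in W^c[\mu].\tag{7}$$

By (1) and (7), it remains to show that $\Psi u_{\mathbf k}=u_{\mathbf k}$. This follows from two standard properties of $\Psi$.

First, $\Psi(v_1\otimes u)=v_1\otimes\Psi u$, because $Ev_1=0$.

Second, $\Psi$ commutes with $F$. This follows by induction on $n$ from
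$$\Theta\,(F\otimes1+q^{-h}\otimes F)=(F\otimes1+q^{h}\otimes F)\,\Theta,$$
since $\Psi q^h=q^{-h}\Psi$ on $W_1$. To verify the displayed identity, compare the terms with second factor $F^j$, using $E^jF-FE^j=[j]\,E^{j-1}[h+j-1]$. ∎

## 6. The count splits

From now on the weights lie in $\mathbb Z_{\ge0}$, and we identify $W^c[\mu]$ with $H$ by $\varphi$.

**Lemma 4.** *If $D$ has type $\mathbf m$ and $\nu_p\le\lambda_p$ for all $p\ge 1$, then*
$$b(D)\in\xi_{\mathbf m}+\sum_{\mathbf k\in P,\ \mathbf k>\mathbf m}q^{-1}\mathbb Z[q^{-1}]\,\xi_{\mathbf k},$$
*where $>$ is the lexicographic order. The coefficients are given by polynomials independent of $\kappa$.*

*Proof.* We use induction on the number of arcs not starting at $z_0$. If there are none, then $D$ is a fan and $b(D)=\xi_{\mathbf m}$ by Lemma 2.

Otherwise let $p$ be the least positive number among the $a_j$, and let $i$ be the last index with $a_i=p$. Put $r=r_i$ and $d=d_i$. By these choices, every arc to the left of arc $i$ or above it starts at $z_0$. Therefore both of the following are diagrams:

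- $D'$, obtained by replacing $I_i$ with $(z_0,z_r)$;
- $D''$, obtained by replacing $I_i$ with $(z_0,z_p)$ and moving it, in the numbering, ahead of the $d$ arcs that were under arc $i$.

Both have fewer arcs not starting at $z_0$, and no valence $\nu_s$ with $s\ge1$ has increased. The type of $D'$ is $\mathbf m$. The type $\mathbf m''$ of $D''$ is obtained by raising $m_p$ and lowering $m_r$ by one. Thus $\mathbf m''\in P$ and $\mathbf m''>\mathbf m$.

Split the placements for $D'$ into two classes. Those with $t_i>z_p$ are the placements for $D$. Those with $t_i<z_p$ become, on renumbering, the placements for $D''$, and each loses exactly $d$ inversions. Passing from $\mathbf m$ to $\mathbf m''$ lowers each of $\delta_p,\dots,\delta_{r-1}$ by one, and changes $\sum_s\binom{m_s}2$ by $m_p-m_r+1$. So (4) gives
$$b(D)=b(D')-q^{-e}\,b(D''),\qquad e=\lambda_p+\dots+\lambda_{r-1}-m_p+m_r-1-2d .\tag{8}$$

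In $D$, arc $i$ and the arcs under it have $2d+2$ ends in total. At most $\lambda_p-m_p$ of these lie at $z_p$, at most $\lambda_s$ at each $z_s$ with $p<s<r$, and at most $m_r$ at $z_r$. Hence
$$2d+2\le\lambda_p+\dots+\lambda_{r-1}-m_p+m_r,$$
which says that $e\ge1$. Since $e$ does not depend on $\kappa$, (8) completes the induction. ∎

**Proof of (b).** The type of an admissible diagram lies in $P$. Conversely, fix $\mathbf m\in P$. It determines $r_1\le\dots\le r_l$. Add the arcs one at a time, calling $z_p$ *full* once $\lambda_p$ arcs have an end there. The point $z_0$ is never full. Consider the rule:

> Start arc $i$ at the nearest point $z_p$ to the left of $z_{r_i}$ that is not yet full.

Every admissible diagram obeys this rule. Indeed, $z_{a_i}$ cannot be full before arc $i$ is added. Every $z_s\in I_i$ must already be full, because it is full in the end and no arc $j\ge i$ has an end there.

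Conversely, the rule produces an admissible diagram. Arcs pass only over full points, so no earlier arc passes over $z_{a_i}$. Each earlier interval therefore lies in $I_i$ or to its left. The valence bound is preserved at $z_{a_i}$ by the rule. It is preserved at $z_{r_i}$ because no arc starts there yet and $m_{r_i}\le\lambda_{r_i}$. This proves the bijection.

Now let $D$ be admissible of type $\mathbf m$. By (c) and (a), $b(D)$ is fixed by $\psi^c$. By Lemma 4, it satisfies the second condition in (2), and these classes together form a basis of $V[\mu]$. Thus $b(D)=b_{\mathbf m}$ for transcendental $q$. The polynomials in Lemma 4 do not depend on $\kappa$, so the equality holds for every irrational $\kappa$ by specialization. ∎

## 7. Examples

**Large weights.** Suppose all $\lambda_p\ge l$. The diagram with $m_p$ arcs from $z_{p-1}$ to $z_p$ is admissible, and it has placements only for $\mathbf k=\mathbf m$. Formula (3) gives
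$$b_{\mathbf m}=[m_1]!\cdots[m_n]!\,C_{\mathbf m},$$
which is [FKV, Cor. 4.7].

**A check of the normalizations.** Take $n=l=2$ and $\lambda_1=\lambda_2=2$, with two arcs from $z_1$ to $z_2$. Formulas (3) and (8) give
$$b_{(0,2)}=[2]\,C_{(0,2)}=\xi_{(0,2)}-(q^{-1}+q^{-3})\,\xi_{(1,1)}+q^{-2}\,\xi_{(2,0)} .$$
The right side pairs with $u_{(0,2)}$, $u_{(1,1)}$ and $u_{(2,0)}$ to give $[2]$, $0$ and $0$, as (7) requires.
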